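\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rabi spectroscopy of three-dimensional optical lattice clocks\\ to all orders in the dipole-dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dipole-dipole shift of a three-dimensional optical lattice clock is known analytically to first order in the decay rate $\Gamma$ for Rabi spectroscopy, and to second order for Ramsey spectroscopy, with no bound on the remaining terms. We treat the $N$-atom Lindblad equation to all orders. For a cloud with a smooth edge, away from Bragg resonances, we prove that the expansion of the shift converges uniformly in $N$ when $\eta\propto\Gamma TN^{1/3}$ is below a constant, where $T$ is the pulse duration. The exponent $1/3$ is optimal. At fixed $\eta$ in this range we obtain the exact large-$N$ limit of the shift. It is the sum of a local-field term and a diffraction term, both determined by one-dimensional Maxwell-Bloch equations. Tuning the lattice to a zero of the first-order formula does not in general remove it. A combination of $m$ rectangular pulses cancels the first $m$ orders for every lattice, and leaves a shift that is exponentially small in $m$, uniformly in $N$.
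\end{abstract}

\maketitle

\section{Introduction}

Optical lattice clocks gain precision by interrogating many atoms at once, and pay for it with frequency shifts caused by interactions \cite{review}. A three-dimensional lattice with at most one atom per site removes the collisional shifts \cite{campbell}. The atoms still exchange photons on the clock transition. The resulting dipole-dipole interaction is proportional to the decay rate $\Gamma$ and falls off only as the inverse distance.

Chang, Ye and Lukin calculated the shift of the Ramsey fringes through second order in $\Gamma$, and identified its Bragg resonances \cite{chang}. Later work optimized the geometry \cite{kramer} and treated multilevel atoms by second-order, mean-field and cumulant approximations \cite{cidrim}. The shift has now been measured \cite{hutson}. For Rabi spectroscopy, Liu, Huang, Cheng, Chen and Yu \cite{liu} obtained the first-order result
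\begin{equation}
\delta_c=\Gamma A F_{dd},\label{old}
\end{equation}
where $A$ depends on the pulse and $F_{dd}$ on the positions of the atoms. They proposed to suppress the shift by tuning the lattice to $F_{dd}=0$.

These expansions come without error bounds. Adding the absolute values of the couplings guarantees convergence only for pulse durations $T$ with $\Gamma T\lesssim N^{-2/3}$. Collective decay, however, is governed by the optical depth, which grows as $N^{1/3}$ \cite{depth}. The rigorous mean-field theorems of Refs.~\cite{paul,carollo} assume permutation-symmetric couplings and do not apply here. Nor would a mean-field limit suffice: when $\Gamma T\sim N^{-1/3}$, the shift changes the signal by only $N^{-1/3}$, which is also the order of our bound on the correction to mean-field theory.

In this work we control the shift to all orders on this time scale. We first bound the quantum correlations between the atoms, Eq.~(\ref{mfbound}). We then show that Eq.~(\ref{old}) is the first term of a series that converges uniformly in $N$, Eq.~(\ref{series}), and determine the large-$N$ limit of the whole series, Eq.~(\ref{limit}). Finally we give a Rabi protocol that cancels any prescribed number of orders without tuning the lattice, Eq.~(\ref{cancel}).

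\section{The Lindblad Equation}

We consider the sites $\vec r_a$ of a Bravais lattice that lie in a ball of large radius $R$. The cell volume is $V$ and the reciprocal lattice vectors are $\vec G$. Site $a$ is occupied by a two-level atom with probability $n_a$, independently of the other sites. A fixed pattern is the case $n_a\in\{0,1\}$. The mean atom number is $N=\sum_an_a$, and we assume that $N/R^3$ is bounded below. A vacancy is a third state $|0\rangle$ of the site, annihilated by $\sigma^\pm$ and $\sigma^z$.

The dipoles point along $z$ and the laser has wave vector $\vec k=k\hat e_x$. After the laser phases are absorbed into $\sigma_a^\pm$, the Lindblad equation of Refs.~\cite{lehmberg,chang,liu} reads ($\hbar=1$)
\begin{equation}
\dot\rho=-i[H,\rho]+\Gamma\sum_a\Big(\sigma_a^-\rho\sigma_a^+-\tfrac12\{\sigma_a^+\sigma_a^-,\rho\}\Big)
+\frac\Gamma2\sum_{a\ne b}\sum_{\nu=1,2}h^\nu_{ab}\,\mathcal A^\nu_a\mathcal B^\nu_b\rho .\label{lindblad}
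\end{equation}
Here $h^1_{ab}=h_{ab}^*$ and $h^2_{ab}=h_{ab}$, and the single-site maps are
\begin{equation}
\mathcal A^1X=-[\sigma^+,X],\quad\mathcal B^1X=\sigma^-X,\quad
\mathcal A^2X=[\sigma^-,X],\quad\mathcal B^2X=X\sigma^+ .
\end{equation}
Note that ${\rm Tr}\,\mathcal A^\nu X=0$. The couplings are $h_{aa}=0$ and $h_{ab}=h(\vec r_a-\vec r_b)$, with
\begin{equation}
h(\vec r)=(f-ig)\,e^{ikx},\qquad f-ig=\frac{3i}{2k}\Big(1+\frac{\partial_z^2}{k^2}\Big)\frac{e^{-ikr}}r .\label{h}
\end{equation}
The real functions $f$ and $g$ are the dissipative and coherent couplings of Refs.~\cite{chang,liu}.

Our sharpest results use two further conditions. We call the cloud \emph{smooth} if $n_a=n(\vec r_a/R)$, where $n$ is a fixed smooth function supported in the unit ball. It may equal one in the core. Experimental clouds have such soft edges \cite{hutson}. We call the lattice \emph{off resonance} if $|\vec k-\vec G|\ne k$ for all $\vec G\neq0$. We define
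\begin{equation}
D=\frac{3\pi R}{Vk^2},\qquad \gamma=\frac{3\pi}{Vk^3},\qquad \eta=D\,\Gamma T .
\end{equation}
At unity filling, $4D$ is the resonant optical depth across the ball.

The letters $C$ and $c$ denote positive constants that never depend on $R$. They may depend on the lattice, on $k$, and on the lower bound of $N/R^3$. In Sec.~\ref{shift} they may also depend on the profile $n$ and the pulse shape.

\section{The Rabi Spectroscopy}

The atoms start in $|g\rangle$ and are driven for a time $T$ on the blue ($+$) or red ($-$) side of the line,
\begin{equation}
H=\sum_a\Big[-\tfrac12\big(\delta\pm\Delta(t)\big)\sigma_a^z+i\Omega_0(t)(\sigma_a^+-\sigma_a^-)\Big].
\end{equation}
Here $\delta$ is the offset of the laser from the atomic frequency. The pulse shape is arbitrary: $T\Omega_0$ and $T\Delta$ are fixed real integrable functions of $t/T$. Constant functions give the usual rectangular pulse.

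Let $P_\pm$ be the mean number of excited atoms after the pulse, divided by $N$. The error signal depends on $\delta$, $\Gamma$ and $T$ only through $y=\delta T$ and $\eta$,
\begin{equation}
E(y,\eta)=P_+-P_- .
\end{equation}
We assume that the slope for free atoms, $\partial_yE(0,0)$, is nonzero. The laser locks to the zero $y_0$ of $E$ near the origin. As in Ref.~\cite{liu}, the clock shift is the sum of the red and blue detunings at the lock point, $\delta_c=2y_0/T$.

Complex conjugation of Eq.~(\ref{lindblad}) in the basis $|0\rangle,|g\rangle,|e\rangle$ reverses the detuning, preserves the drive, and replaces $h_{ab}$ by $h_{ab}^*$. Hence $P_-(\delta;h)=P_+(-\delta;h^*)$, and
\begin{equation}
E(0,\eta)=P_+(0;h)-P_+(0;h^*).\label{mirror}
\end{equation}
Both sides are entire functions of $\Gamma$, so this also holds for complex $\Gamma$. Our aim is to bound these functions on a complex disc whose radius in $\eta$ is independent of $N$.

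\section{The Lattice Sums}

We first extend $h$ to a kernel of finite range on the whole lattice. Let $\chi(r)=\chi_0(r/R)-\chi_1(r)$ with fixed smooth cutoffs. The function $\chi_0$ equals one on $[0,3]$ and vanishes beyond $4$. The function $\chi_1$ equals one near the origin and vanishes beyond half the shortest lattice vector. Define
\begin{equation}
J(\vec r)=\frac{3i}{2k}\Big(1+\frac{\partial_z^2}{k^2}\Big)\frac{\chi(r)e^{-ikr}}r .
\end{equation}
Then $J(\vec r)e^{ikx}$ reproduces all the couplings in the cloud, including $h_{aa}=0$, and from now on we call it $h(\vec r)$. Write $\hat\chi(\sigma)=\int_0^\infty\chi(r)e^{i\sigma r}dr$, and similarly for $\chi_0$ and $\chi_1$. The Fourier transform of $J$ and Poisson summation give
\begin{align}
\hat J(\vec p)&=\frac{3\pi}{kp}\Big(1-\frac{p_z^2}{k^2}\Big)\big[\hat\chi(p-k)-\hat\chi(-p-k)\big],\label{Jhat}\\
\hat h(\vec q)&\equiv\sum_{\vec r}h(\vec r)e^{-i\vec q\cdot\vec r}=\frac1V\sum_{\vec G}\hat J(\vec q-\vec k+\vec G).\label{poisson}
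\end{align}
We have $|\hat\chi|\le CR$. Integration by parts gives $|\hat\chi|\le C_l|\sigma|^{-l}$ for each $l\ge1$, and $|\hat\chi'|\le C/\sigma^2$. The last bound controls Eq.~(\ref{Jhat}) near $p=0$. Therefore
\begin{equation}
|\hat J(\vec p)|\le\frac{CR}{(1+R|p-k|)(1+p)^{10}} .\label{Jbound}
\end{equation}
With integrals taken over the Brillouin zone, it follows that
\begin{equation}
|\hat h|\le CR,\qquad\int|\hat h|\le C\ln R,\qquad\int|\hat h|^l\le C_lR^{l-1}\quad(l\ge2).\label{hhat}
\end{equation}
The matrix $h_{ab}$ thus has operator norm $\|h\|\le CR$. Since $|h(\vec r)|\le C/r$, we also have $\sum_{ab}|h_{ab}|^2\le CR^4$ and $\sum_b|h_{ab}|\le CR^2$.

We need a better bound for vectors $v$ supported on only $j$ sites. Let $\hat v(\vec q)=\sum_av_ae^{-i\vec q\cdot\vec r_a}$. Parseval's identity and the Cauchy-Schwarz inequality in $\vec G$ give
\begin{equation}
\|h^\dagger v\|^2\le C\int d^3p\,(1+p)^4|\hat J(\vec p)|^2\,|\hat v(\vec p+\vec k)|^2 .
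\end{equation}
The region $|p-k|>k/2$ contributes at most $C\|v\|^2$. In the remaining shell, the square of the bound (\ref{Jbound}) has radial integral at most $CR$. For the angular integral we use the Stein-Tomas theorem \cite{tomas}: for functions $\varphi$ on $\mathbb R^3$, $\int_{|\vec p|=1}|\hat\varphi|^2dS\le C\|\varphi\|_{L^{4/3}}^2$. By scaling, it holds uniformly on the spheres of the shell.

Take $\varphi(\vec r)=\sum_av_ae^{-ikx_a}\varphi_0(\vec r-\vec r_a)$. Here $\varphi_0$ is a bump so narrow that its translates are disjoint and $|\hat\varphi_0|\ge1/2$ on the shell. H\"older's inequality gives $\|\varphi\|_{L^{4/3}}\le Cj^{1/4}\|v\|$. Combining this with $\|h\|\le CR$,
\begin{equation}
\|h^\dagger v\|\le\kappa_j\|v\|,\qquad\kappa_j=C\min\{R,\ R^{1/2}j^{1/4}\}.\label{kappa}
\end{equation}
All these estimates hold equally with $h^*$ in place of $h$.

On functions of $\vec u=\vec r/R$, convolution with $h$ multiplies $e^{i\vec\xi\cdot\vec u}$ by $M(\vec\xi)=\hat h(\vec\xi/R)$. Convolution with $h^*$ multiplies it by $M(-\vec\xi)^*$. Define the even and odd parts $M^{e,o}(\vec\xi)=[M(\vec\xi)\pm M(-\vec\xi)^*]/2$. Suppose that the lattice is off resonance and $|\xi|\le R^{1/2}$.

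Insert Eq.~(\ref{Jhat}) into Eq.~(\ref{poisson}), and in the term $\vec G=0$ write $\hat\chi(p-k)=R\hat\chi_0(R(p-k))-\hat\chi_1(p-k)$. The part containing this $\hat\chi_0$ is
\begin{equation}
D\Big[1+\frac{\xi_x}{kR}+O\Big(\frac{\xi^2}{R^2}\Big)\Big]\,
\hat\chi_0\Big(-\xi_x+\frac{\xi_\perp^2}{2kR}+O\Big(\frac{|\xi|^3}{R^2}\Big)\Big),
\end{equation}
where $\xi_\perp^2=\xi_y^2+\xi_z^2$. All other parts together are bounded and tend to a constant at fixed $\vec\xi$, because $\hat\chi$ and $\hat\chi'$ converge locally uniformly away from $\sigma=0$. The leading term $D\hat\chi_0(-\xi_x)$ is even. Taylor expansion therefore gives
\begin{align}
|M^o|&\le C(1+|\xi|)^2,\qquad M^e/D\to\hat\chi_0(-\xi_x),\label{odd}\\
M^o&\to-iF_0+\gamma\big[\xi_x\hat\chi_0(-\xi_x)+\tfrac12\xi_\perp^2\hat\chi_0'(-\xi_x)\big].\label{oddlimit}
\end{align}
For $|\xi|>R^{1/2}$ the bound on $M^o$ follows from Eq.~(\ref{hhat}). The constant $F_0=-\lim{\rm Im}\,\hat h(0)$ is the lattice sum of $g\cos kx$, taken with the smooth spherical cutoff.

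For functions supported in the unit ball and evaluated there, the two limits act as the operators $\mathcal K$ and $-i(F_0+\gamma\mathcal D)$, where
\begin{equation}
\mathcal Kv=\int_0^\infty v(\vec u-l\hat e_x)\,dl,\qquad
\mathcal Dv=v+\frac12\int_0^\infty l\,\nabla_\perp^2v(\vec u-l\hat e_x)\,dl .
\end{equation}
The operator $\mathcal K$ describes forward propagation, and $\mathcal D$ its first diffractive correction.

\section{The Bloch Equations}

In this section the filling and the lattice are arbitrary, and $\Gamma$ and $\delta$ may be complex. We work in the interaction picture of the drive $\Omega_0(t),\pm\Delta(t)$. This is the same unitary transformation on every site, so it changes none of the norms below. The remaining single-site generator $\mathcal L_1$ has norm at most $C(|\delta|+|\Gamma|)$.

\subsection{The mean field}

The mean-field Bloch equation for the $2\times2$ matrix $\varrho_a$ of an occupied site is
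\begin{equation}
\dot\varrho_a=\mathcal L_1\varrho_a+\frac\Gamma2\sum_{\nu,b}h^\nu_{ab}\,n_b\,({\rm Tr}\,\mathcal B^\nu\varrho_b)\,\mathcal A^\nu\varrho_a .\label{mf}
\end{equation}
To keep the interference between the couplings, we regard $\varrho$ as a function of $\vec u$ and use the Wiener norms
\begin{equation}
\|v\|_l=\int(1+|\xi|)^l\,d|\omega|(\vec\xi)\quad\text{for}\quad v(\vec u)=\int e^{i\vec\xi\cdot\vec u}d\omega(\vec\xi).
\end{equation}
These norms are submultiplicative and dominate the supremum norm. By Eq.~(\ref{hhat}), $\|hv\|_l\le CR\|v\|_l$. Thus the right-hand side of Eq.~(\ref{mf}) has norm at most
\begin{equation}
C(|\delta|+|\Gamma|)\|\varrho\|_l+C|\Gamma|R\,\|n\|_l\|\varrho\|_l^2,\label{picard}
\end{equation}
where $n$ is any function that interpolates the filling and vanishes on the sites outside the cloud. Alternatively we may use the supremum norm, with $R^2$ in place of $R\|n\|_l$.

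Put $W=1+\min\{\|n\|_0,R\}$. For a smooth cloud $W$ is bounded. For a full box with edges along the lattice axes, the Dirichlet kernel gives $W\le C\ln^3R$. Picard iteration shows that $\varrho_a$ is analytic in $(\delta,\Gamma)$, with norm at most $2$, on the domain
\begin{equation}
|\delta|T\le c,\qquad|\Gamma|TRW\le c.\label{domain}
\end{equation}
There the local fields $\sum_bh^\nu_{ab}n_b{\rm Tr}\,\mathcal B^\nu\varrho_b$ are bounded by $CRW$.

\subsection{The correlations}

Let $\mu_a=(1-n_a)|0\rangle\langle0|+n_a\varrho_a$, which has unit trace. We expand the exact state as
\begin{equation}
\rho=\sum_S\Psi_S\otimes\bigotimes_{a\notin S}\mu_a ,
\end{equation}
where $S$ runs over sets of sites and $\Psi_S$ has vanishing partial trace on each site of $S$. These are the correlation errors of Ref.~\cite{paul}. Then $\Psi_\emptyset=1$, and $\Psi_{\{a\}}$ is the difference between the exact state of site $a$ and $\mu_a$. In the spirit of Ref.~\cite{lewin}, we view $\Psi=(\Psi_S)$ as a vector in a Fock space, here with the Hilbert-Schmidt norm. Let $\psi_j=(\sum_{|S|=j}\|\Psi_S\|^2)^{1/2}$ be the norm of level $j$. Initially $\psi_j=0$ for $j\ge1$.

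On one site, write an operator as $z\mu+Y$ with ${\rm Tr}\,Y=0$. With $\bar\beta={\rm Tr}\,\mathcal B\mu$, the maps $\mathcal A$ and $\mathcal B$ act on the pair $(z,Y)$ as
\begin{align}
\mathcal A(z,Y)&=(0,\ z\mathcal A\mu+\mathcal AY),\\
(\mathcal B-\bar\beta)(z,Y)&=\big({\rm Tr}\,\mathcal BY,\ z(\mathcal B-\bar\beta)\mu+(\mathcal B-\bar\beta)Y-\mu\,{\rm Tr}\,\mathcal BY\big).
\end{align}
Thus $\mathcal A=\alpha^++\alpha^0$ and $\mathcal B=\bar\beta+\beta^++\beta^0+\beta^-$, where the superscript is the change of level. All these operators have norm at most $C$. The motion of $\mu$ adds the term $(0,-z\dot\mu)$. By Eq.~(\ref{mf}), it cancels the level-raising parts of $\mathcal L_1$ and of $\bar\beta\mathcal A$. We are left with the exact equation
\begin{equation}
\dot\Psi=\Big[\sum_ad_a+\frac\Gamma2\sum_{\nu,a,b}h^\nu_{ab}(\alpha_a^++\alpha_a^0)(\beta_b^++\beta_b^0+\beta_b^-)\Big]\Psi,\label{fock}
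\end{equation}
where the index $\nu$ on $\alpha$ and $\beta$ is suppressed. The operator $d_a$ preserves the level, vanishes unless $a\in S$, and has norm at most $C(|\delta|+|\Gamma|RW)$.

We now bound the terms of Eq.~(\ref{fock}) that end at level $j\ge1$. Let $Z$ be one of $\alpha^0,\beta^0,\beta^-$, or the adjoint of one of $\alpha^0,\alpha^+,\beta^+$. Then $Z_a$ vanishes unless $a\in S$, so that
\begin{equation}
\sum_a\|Z_a\phi\|^2\le Cj\|\phi\|^2\quad\text{on level }j .\label{number}
\end{equation}

(i) For any site operators $X$ and $Y$,
\begin{equation}
\Big|\Big\langle\phi,\sum_{ab}h_{ab}X_aY_b\phi'\Big\rangle\Big|\le\|h\|\Big(\sum_a\|X_a^\dagger\phi\|^2\Big)^{1/2}\Big(\sum_b\|Y_b\phi'\|^2\Big)^{1/2}.
\end{equation}
This gives the bound $CRj$ for the terms $\alpha^+\beta^-$, $\alpha^0\beta^0$ and $\alpha^+\beta^0$. It also applies to $\alpha^0\beta^+$, after commuting the two factors.

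(ii) For the pair creation $\alpha^+\beta^+$, commuting operators on different sites gives
\begin{equation}
\Big\|\sum_bh_{ab}\beta_b^+\phi'\Big\|^2\le\Big\|\sum_bh_{ab}^*(\beta_b^+)^\dagger\phi'\Big\|^2+C\sum_b|h_{ab}|^2\|\phi'\|^2 .
\end{equation}
The sum over $a$ is at most $C(R^2j+R^4)\|\phi'\|^2$. The Cauchy-Schwarz inequality in $a$ and Eq.~(\ref{number}) then bound this term by $C(Rj+R^2\sqrt j)$.

(iii) The only term that lowers the level is $\alpha^0\beta^-$. The operator $(\alpha_a^0)^\dagger$ preserves each of the mutually orthogonal sectors $S$. Within one sector, only the $j$ sites $a\in S$ contribute. We can therefore use Eq.~(\ref{kappa}) sector by sector,
\begin{equation}
\sum_b\Big\|\sum_ah_{ab}^*(\alpha_a^0)^\dagger\phi\Big\|^2\le C\kappa_j^2\,j\,\|\phi\|^2 .
\end{equation}
The Cauchy-Schwarz inequality in $b$ bounds this term by $C\kappa_jj$.

Collecting the terms, with $\psi_0=1$ and $\psi_{-1}=0$,
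\begin{equation}
\psi_j(t)\le C\int_0^t\!dt'\Big\{(|\delta|+|\Gamma|RW)\,j\psi_j
+|\Gamma|\big[\kappa_jj\psi_{j+1}+Rj\psi_{j-1}+(Rj+R^2\sqrt j)\psi_{j-2}\big]\Big\}.
\end{equation}
The pair creation is too large to be bounded by $Rj$, but the lowering term is correspondingly small. To balance them we set
\begin{equation}
\psi_j=\lambda_1\cdots\lambda_j\,z_j,\qquad\lambda_j=\max\{1,(R^2/j)^{1/4}\}.
\end{equation}
These weights satisfy $\kappa_j\lambda_{j+1}\le CR$ and, for $j\ge2$, $R^2\sqrt j\le Rj\,\lambda_j\lambda_{j-1}$. Hence, with $\Lambda=C(|\delta|+|\Gamma|RW)$,
\begin{equation}
z_j(t)\le\Lambda j\int_0^t(z_{j+1}+z_j+z_{j-1}+z_{j-2})\,dt' .
\end{equation}
Let $\zeta=(8\Lambda t)^{1/2}$. Since $d\zeta^j/dt=4\Lambda j\zeta^{j-2}$, the functions $\zeta^j$ obey the reverse inequality while $\zeta\le1$. The system is finite and has nonnegative coefficients, so Gronwall's inequality gives $z_j\le\zeta^j$.

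In particular $\psi_1\le CR^{1/2}$ on the domain (\ref{domain}), after decreasing $c$. The exact and mean-field excitation fractions then differ by at most $CR^{3/2}\psi_1/N\le C/R$. This difference vanishes to second order in $\Gamma$, because level $1$ is reached from level $0$ only through level $2$. The Schwarz lemma finally gives, on the same domain,
\begin{equation}
|P_\pm|\le C,\qquad|P_\pm-P_\pm^{\rm MF}|\le\frac{C\,(|\Gamma|TRW)^2}R .\label{mfbound}
\end{equation}
The constants in Eq.~(\ref{mfbound}) do not depend on the pulse.

\section{Clock Shift}\label{shift}

We now take a smooth cloud in an off-resonant lattice. Then $\|n\|_2$ is finite. By Eqs.~(\ref{picard}) and (\ref{mfbound}), $E$ and $\|\varrho\|_2$ are bounded for $|y|,|\eta|\le\eta_0$, with $\eta_0$ independent of $N$.

\subsection{The convergent expansion}

Let $\varrho[h]$ and $\varrho[h^*]$ be the mean-field solutions for the two terms of Eq.~(\ref{mirror}). Their equations differ only in the sign of $M^o$. By Eq.~(\ref{odd}), $\|M^ov\|_0\le C\|v\|_2$, with no factor of $R$. Subtracting the equations and using Gronwall's inequality gives $\|\varrho[h]-\varrho[h^*]\|_0\le C|\Gamma|T$. Together with Eq.~(\ref{mfbound}),
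\begin{equation}
|E(0,\eta)|\le C|\eta|/R\qquad(|\eta|\le\eta_0).\label{Ebound}
\end{equation}
The slope $\partial_yE(0,0)$ is nonzero and independent of $N$, and Cauchy's estimates bound all derivatives of $E$. The implicit function theorem therefore gives an analytic root $y_0(\eta)$ on a fixed disc $|\eta|\le\eta_1$, with $|y_0|\le C|E(0,\eta)|$. Thus $\delta_c/\Gamma=2Dy_0/\eta$ is analytic and bounded there, and
\begin{equation}
\frac{\delta_c}\Gamma=AF_{dd}+\sum_{l\ge1}a_l(N)\,\eta^l,\qquad|a_l(N)|\le C\eta_1^{-l},\label{series}
\end{equation}
with $C$ and $\eta_1$ independent of $N$. In particular, the error of Eq.~(\ref{old}) is at most $C\Gamma\eta$ for $\eta\le\eta_1/2$.

It remains to identify the first term. At first order the mean field is exact, and site $a$ sees the field $S_a=\sum_bh_{ab}n_b$. The real part of $S_a$ drops out of Eq.~(\ref{mirror}). The imaginary part acts as a detuning $-\frac\Gamma2w(t)\,{\rm Im}\,S_a$, where $w=\langle\sigma^z\rangle$ for a free atom. Let $\mathsf g(t)$ be the sensitivity function \cite{santarelli}, the response of $P_+$ to a small detuning at time $t$. Then
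\begin{equation}
F_{dd}=-\frac1N\sum_{ab}n_an_b\,{\rm Im}\,h_{ab},\qquad A=-\frac{\int\mathsf g\,w\,dt}{\int\mathsf g\,dt}.
\end{equation}
For a rectangular pulse put $\Omega=(\Omega_0^2+\Delta^2/4)^{1/2}$, $\cos\phi=\Delta/2\Omega$, $\tau=2\Omega T$ and $\theta=2\Omega t$. We have $w=-\cos^2\phi-\sin^2\phi\cos\theta$ and $\mathsf g\propto\sin\theta+\sin(\tau-\theta)-\sin\tau$, so that
\begin{equation}
A=\cos^2\phi-\sin^2\phi\,\frac{(\tau-\sin\tau)\sin\tau}{2(\tau\sin\tau+2\cos\tau-2)} .\label{A}
\end{equation}
This reproduces the value $A\approx0.21$ quoted in Ref.~\cite{liu} for a $\pi$ pulse at half height. The formula printed in the arXiv version of that paper differs by the overall sign and by the factor $2$ in front of $\cos\tau$.

\subsection{The limit of many atoms}

We next let $N\to\infty$ at fixed $\eta$. The bound (\ref{mfbound}) on the correlations has the same order in $R$ as the signal (\ref{Ebound}). We must therefore show that their odd part is smaller:
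\begin{equation}
R\,[E(0,\eta)-E^{\rm MF}(0,\eta)]\to0 .\label{loops}
\end{equation}
The left-hand side is uniformly bounded on the disc, so it is enough to prove this for each Taylor coefficient.

Expand $P_+$ in the Dyson series, and draw an edge for every factor $h^\nu_{ab}$. Since ${\rm Tr}\,\mathcal A^\nu X=0$, only graphs connected to the measured site contribute. Each site in the graph carries a factor $n_a$, and the time integrals do not depend on the site labels. We remove the restriction to distinct sites by inclusion-exclusion. This identifies vertices, which always creates a cycle. The unrestricted tree graphs are exactly the iteration of Eq.~(\ref{mf}).

The coefficient of $(\Gamma T)^l$ in $P_+-P_+^{\rm MF}$ is thus a fixed finite combination of unrestricted sums
\begin{equation}
Q=\frac1N\sum_{a_1,a_2,\dots}\ \prod_in_{a_i}^{p_i}\prod_{\rm edges}h^\nu_{a_ia_{i'}},\qquad p_i\ge1,
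\end{equation}
over connected graphs with $K\le l$ edges and $L\ge1$ independent cycles. Replacing $h$ by $h^*$ conjugates $Q$. By Eq.~(\ref{mirror}), we need to show that $R^{1-K}\,{\rm Im}\,Q\to0$.

For every vertex except $a_1$, write $n^{p_i}$ as a Fourier integral over $\vec\xi_i$ and sum over the site. Then $Q=\int d\xi\,U(\xi)I(\xi)$. The weight $U$ contains the Fourier transforms and the normalized sum over $a_1$. It obeys $U(-\xi)=U(\xi)^*$ and has an integrable bound independent of $R$. The function $I$ is a product of one factor $\hat h$ or $\hat h^*$ per edge, averaged over $L$ loop momenta in the Brillouin zone. It suffices to show that $R^{1-K}I(\xi)$ is bounded and that $R^{1-K}[I(\xi)-I(-\xi)^*]\to0$.

For $L\ge2$, let the edges outside a spanning tree carry the loop momenta. Equation (\ref{hhat}) gives $|I|\le CR^{K-L}(\ln R)^L$, which is enough.

For $L=1$, each edge outside the cycle contributes $M/R$ or its conjugate, and the limit is even by Eq.~(\ref{odd}). A cycle of length $j\ge2$ contributes the zone average of $j$ factors $\hat h(\pm(\vec q+\vec\xi_i'/R))$ or their conjugates, where the $\vec\xi_i'$ are linear in $\xi$. By H\"older's inequality this is at most $CR^{j-1}$.

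On the zone, each factor is a bounded function plus finitely many terms $\hat J$ from Eq.~(\ref{poisson}), each peaked on a sphere of radius $k$. Products that contain a bounded factor integrate to $O(R^{j-2}\ln R)$. Products that involve two different spheres integrate to $o(R^{j-1})$. Indeed, the region within $\epsilon$ of both spheres covers an area on them that vanishes with $\epsilon$, so by Eq.~(\ref{Jbound}) it contributes a fraction of $R^{j-1}$ that vanishes with $\epsilon$. Outside this region one factor is bounded.

For products on a single sphere, measure $\vec q$ from its center as $(k+\sigma/R)\hat e$. After division by $R^{j-1}$, dominated convergence gives a real multiple of
\begin{equation}
\int d\hat e\,(1-\hat e_z^2)^j\int_{-\infty}^\infty d\sigma\prod_{i=1}^j\hat\chi_0\big(\pm(\sigma+\hat e\cdot\vec\xi_i')\big),
\end{equation}
where $\hat e$ runs over the part of the sphere inside the zone. Since $\hat\chi_0(-\sigma)=\hat\chi_0(\sigma)^*$, the substitution $\sigma\to-\sigma$ shows that this expression is conjugated when $\xi\to-\xi$. This proves Eq.~(\ref{loops}).

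We turn to the mean field. For real parameters let $s=\langle\sigma^+\rangle$ and $w=\langle\sigma^z\rangle$, and consider
\begin{align}
\dot s&=-i(\delta+\Delta)s-\mathcal Ew,\qquad\dot w=2(\mathcal E^*s+\mathcal Es^*),\nonumber\\
\mathcal E&=\Omega_0-\frac1{2T}\big[\eta\,\mathcal K-i(\epsilon_1+\epsilon_2\mathcal D)\big](ns),\label{mb}
\end{align}
with $s=0$ and $w=-1$ initially. At $\epsilon_i=0$ these are the usual Maxwell-Bloch equations along each ray \cite{gross}. The $\epsilon_i$ are kept only to first order. Let $\mathcal P=\langle1+w(T)\rangle/2$, where from now on $\langle v\rangle=\int nv\,d^3u/\int n\,d^3u$. Define
\begin{equation}
\Phi_i(\eta)=-2\,\frac{\partial\mathcal P/\partial\epsilon_i}{\partial\mathcal P/\partial y}\bigg|_{y=\epsilon_1=\epsilon_2=0}.
\end{equation}

In Eq.~(\ref{mf}) the single-atom decay $\Gamma T=\eta/D$ tends to zero. The multipliers $M/D$ are bounded and converge pointwise. By dominated convergence and Gronwall's inequality, $\varrho[h]$ and $\varrho[h^*]$ converge in $\|\cdot\|_2$ to the same limit, which solves Eq.~(\ref{mb}) with $\epsilon_i=0$ inside the cloud.

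The scaled difference $D(\varrho[h]-\varrho[h^*])/2$ obeys a linear equation with a source proportional to $\eta M^o$. By Eqs.~(\ref{odd}) and (\ref{oddlimit}), this source converges in $\|\cdot\|_0$. The scaled difference therefore converges to the linear response of Eq.~(\ref{mb}) to $\epsilon_1=\eta F_0$, $\epsilon_2=\eta\gamma$. The sums over sites become integrals, and with Eq.~(\ref{loops}) we obtain
\begin{equation}
DE(0,\eta)\to2\eta\,(F_0\partial_{\epsilon_1}+\gamma\,\partial_{\epsilon_2})\mathcal P,\qquad\partial_yE(0,\eta)\to2\partial_y\mathcal P .
\end{equation}
Since $y_0=-E(0,\eta)/\partial_yE(0,\eta)+O(R^{-2})$, the exact clock shift obeys
\begin{equation}
\lim_{N\to\infty}\frac{\delta_c}\Gamma=F_0\,\Phi_1(\eta)+\frac{3\pi}{Vk^3}\,\Phi_2(\eta)\qquad(0\le\eta<\eta_1).\label{limit}
\end{equation}
The lattice enters only through the two numbers $F_0$ and $Vk^3$. The functions $\Phi_i$ depend on the pulse and on the shape of the cloud. At $\eta=0$ they are $A\langle n\rangle$ and $A\langle\mathcal Dn\rangle$, which restores the product form (\ref{old}). This is the lattice counterpart of the local-field and shape-dependent shifts of a continuous medium \cite{friedberg}.

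To be concrete, take a weak rectangular pulse, $\Omega_0T\to0$, so that $w=-1$. Put $\mathcal F=F_0+\gamma\mathcal D$ and $\mathcal Mv=(\eta\mathcal K-i\epsilon\mathcal F)(nv)/2$. Then
\begin{equation}
\mathcal P\propto\int_0^1\!\!\int_0^1dt\,dt'\,e^{-i(y+\Delta T)(t-t')}\big\langle(e^{-t\mathcal M}1)(e^{-t'\mathcal M}1)^*\big\rangle .
\end{equation}
We expand to second order in $\mathcal M$. The symmetry $(t,t')\to(1-t',1-t)$ lets us replace the factor $t+t'$ by $1$. The term linear in $\epsilon$ is then equivalent to a change of $y$ by $(1+{\rm Re}\langle\mathcal M1\rangle)\,{\rm Im}\langle\mathcal M1\rangle-\frac12{\rm Im}\langle\mathcal M^21\rangle$. Hence
\begin{equation}
\frac{\delta_c}\Gamma\to\langle\mathcal Fn\rangle-\frac\eta4\Big[\big\langle\mathcal K(n\mathcal Fn)+\mathcal F(n\mathcal Kn)\big\rangle-2\langle\mathcal Kn\rangle\langle\mathcal Fn\rangle\Big]+O(\eta^2).
\end{equation}
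For a Gaussian cloud $n=e^{-u^2/2}$, with $R$ in $\eta$ now standing for its width, the integrals are elementary:
\begin{gather*}
\langle n\rangle=2^{-3/2},\qquad\langle\mathcal Dn\rangle=0,\qquad\langle\mathcal Kn\rangle=2^{-3/2}\sqrt\pi,\\
\langle\mathcal K(n^2)\rangle=\langle n\mathcal Kn\rangle=\frac{\sqrt\pi}6,\qquad
\langle\mathcal K(n\mathcal Dn)\rangle=\langle\mathcal D(n\mathcal Kn)\rangle=\frac{\sqrt\pi}{18}.
\end{gather*}
They give
\begin{equation}
\Phi_1=2^{-3/2}-\frac{\sqrt\pi}{48}\eta+O(\eta^2),\qquad\Phi_2=-\frac{\sqrt\pi}{36}\eta+O(\eta^2).\label{gauss}
\end{equation}
These coefficients change arbitrarily little if the pulse area is small but finite and the Gaussian is cut off smoothly far in its tails. Equation (\ref{limit}) applies to such pulses and clouds.

The example has two consequences. First, a lattice tuned to the first-order zero $F_0=0$ still has a shift of order $\Gamma\eta$. Second, the coefficient $a_1(N)$ need not vanish as $N\to\infty$. The error bound $C\Gamma\eta$ is then attained. By Cauchy's estimate, $\delta_c/\Gamma$ cannot stay analytic and bounded on a disc $|\Gamma|T\le r_N$ with $r_NN^{1/3}\to\infty$. In this sense the exponent $1/3$ is optimal.

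For the $^{87}$Sr parameters of Ref.~\cite{liu} ($N=10^5$, cubic spacing $1.07\pi/k$, $\Gamma\approx6\times10^{-3}\,{\rm s}^{-1}$) one has $D\approx24$. Thus $\eta$ grows by about $0.14$ per second of interrogation, and the expansion parameter is much larger than $\Gamma T$.

\subsection{Suppression of the shift}

Equation (\ref{A}) vanishes for
\begin{equation}
\tau=\frac{3\pi}2,\qquad\cot^2\phi=\frac{3\pi+2}{6\pi+8},
\end{equation}
that is, for $2\Omega_0T\approx1.256\pi$ and $\Delta T\approx0.820\pi$. The slope $|\partial P_+/\partial\delta|$ of this pulse is $0.27T$, compared with $0.30T$ for a $\pi$ pulse at half height. Pulses longer than $\pi$ were proposed in Ref.~\cite{lee} to cancel collisional shifts in a similar way.

To remove the higher orders we combine several durations. This is the idea of the synthetic frequency protocol for probe shifts \cite{yudin}, and Chebyshev nodes are a known way to keep such extrapolations stable \cite{low}. What is new here is the bound on the remainder. We apply the above pulse shape with $m$ durations $t_iT$, and lock the laser to the zero of
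\begin{equation}
E_m(y,\eta)=\sum_{i=1}^m\frac{c_i}{t_i}E(t_iy,t_i\eta),\qquad
t_i=\sin^2\frac{(2i-1)\pi}{4m-2},\qquad c_i=\prod_{l\ne i}\frac{t_l}{t_l-t_i}.
\end{equation}
No knowledge of $\Gamma$, $N$ or the lattice is needed. For $m=2$ the durations are $T/4$ and $T$, with weights $16/3$ and $-1/3$.

The $c_i$ are the Lagrange weights for extrapolation to $t=0$, and $\prod_it_i=4^{1-m}$. Let $\varphi(t)$ be analytic and bounded by $B$ on $|t|\le r$, with $r\ge2$. The interpolation remainder and Cauchy's estimate give
\begin{equation}
\Big|\sum_ic_i\varphi(t_i)-\varphi(0)\Big|\le\frac{4^{1-m}B}{(r-1)^m}\le\frac{4B}{(2r)^m}.
\end{equation}
First take $\varphi=\partial_yE(ty,t\eta)$ with a large fixed $r$. For $y$ and $\eta$ below a constant independent of $m$ and $N$, the slope $\partial_yE_m$ then differs from $\partial_yE(0,0)$ by at most half its value. Next take $\varphi=E(0,t\eta)/t$ with $r=\eta_0/\eta$. Here $\varphi(0)=0$ because $A=0$, and $B=C\eta/R$ by Eq.~(\ref{Ebound}). It follows that for $\eta\le c$ there is a unique lock point near the origin, and
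\begin{equation}
|\delta_c|\le C\,\Gamma\Big(\frac\eta{2\eta_0}\Big)^m ,\label{cancel}
\end{equation}
with constants independent of $m$ and $N$.

The cancellation itself needs neither a smooth cloud nor an off-resonant lattice. Using only the first bound in Eq.~(\ref{mfbound}), the same argument gives $|\delta_c|T\le(C\Gamma TRW)^{m+1}$ for every filling and every lattice, provided that $\Gamma TRW\le c$.

The statistical cost is linear in $m$. Assume equal noise in every shot and no dead time, and give the $i$th duration a share of the averaging time proportional to $|c_i|/\sqrt{t_i}$. Relative to pulses of duration $T$ alone, the noise of the error signal grows by the factor $\sum_i|c_i|/\sqrt{t_i}$. With $t=\sin^2\vartheta$, the function $\sin[(2m-1)\vartheta]/\sin\vartheta$ is a polynomial of degree $m-1$ in $t$. At $t_i$ it equals $(-1)^{i-1}/\sqrt{t_i}$, which has the sign of $c_i$. The factor therefore equals the value of this polynomial at $t=0$, which is $2m-1$.

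\section{Summary}

We have extended the first-order theory of the dipole-dipole shift in Rabi spectroscopy to all orders. For smooth clouds in off-resonant lattices, the expansion converges uniformly in $N$ on the optimal scale $\Gamma T\lesssim N^{-1/3}$. Its large-$N$ limit is Eq.~(\ref{limit}), to which the correlations between atoms do not contribute. A combination of $m$ rectangular pulses reduces the shift exponentially in $m$, while the noise grows by a factor $2m-1$.

We have not computed the constants $\eta_0$ and $\eta_1$, and we make no claim for large $\eta$. For sharp edges our convergence estimate is weaker. It loses a factor $\ln^3N$ for a box, and for the sharply bounded ball of Ref.~\cite{liu} it guarantees only $\Gamma T\lesssim N^{-2/3}$. The cancellation of the first $m$ orders holds in these cases as well. Multilevel structure and atomic motion are outside the model.

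\end{document}
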